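\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cA{{\cal A}}
\def\cP{{\cal P}}
\def\Fb{\overline{F}}
\def\om{\omega}
\newcommand{\sect}[1]{\bigskip\bigskip{\Large #1}\par\nobreak\bigskip}
\newcommand{\stat}[2]{\par\medskip{\bf #1} : {\it #2}\par\medskip}
\newcommand{\pf}{{\it Proof} : }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large AN ELEMENTARY PROOF OF $C^0$ INTEGRABILITY}
\centerline{\Large FOR TWIST MAPS WITHOUT CONJUGATE POINTS}

\bigskip
\bigskip

Consider a symplectic twist map\footnote{The definitions are collected in section 1.}
$$F : T^*\T^d \longrightarrow T^*\T^d, \qquad d \geq 1,$$
and a lift $\Fb$ of $F$ to $\R^d \times \R^d$. M. Arcostanzo proved two theorems in [Arc]
about such maps when they have no conjugate points. Our purpose is to give a short and
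self-contained proof of both, under the same hypotheses. The first one provides periodic orbits.

\stat{Theorem 1}{Suppose that $F$ has no conjugate points, and let $N \geq 1$ and $r \in \Z^d$.
Above each $x \in \R^d$, the equation $\Fb^N(x,p) = (x+r,p)$ has exactly one solution
$p = P_{N,r}(x)$.}

We call the graph of $P_{N,r}$ the periodic torus of type $(N,r)$. The second theorem is the
main one.

\stat{Theorem 2}{A twist map $F$ has no conjugate points if and only if $T^*\T^d$ admits a
continuous foliation whose leaves are $F$-invariant Lipschitz Lagrangian graphs.}

The case $d = 1$ is due to J. Cheng and Y. Sun ([Ch-Su], see also [Fl-LC]). The corresponding
result for Riemannian tori is due to J. Heber [Heb], and it was extended to Tonelli Hamiltonians
in [AABZ]. As far as we know, [Arc] contains the only earlier proof of theorem 2 in arbitrary
dimension. Following [AABZ], it attaches to each cohomology class an Aubry set, whose properties
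are taken from the discrete weak KAM theory of [Ga-Th]. It then studies how these sets and the
Ma\~n\'e potentials vary with the class, and shows by invariance of domain that the Aubry sets
fill $T^*\T^d$.

\medskip
Here the leaves are the uniform limits of periodic tori, and the leaf through a point is found by
following orbits. An orbit segment that almost closes up has a type $(N,r)$, and we compare its
action with that of the periodic orbits of the same type. Read in one direction, the comparison
shows that an invariant Lagrangian graph is determined by any one of its orbits, so the leaves
are disjoint. Read in the other direction, it shows that every nonwandering point is on a leaf.
Finally every point is nonwandering, because $F$ preserves volume and an elementary estimate
(lemma 4.1) confines the orbits, as conservation of energy does for a flow.

The proof uses calculus, Ascoli's theorem and the pigeonhole principle. It needs no weak KAM or
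Aubry-Mather theory, no Green bundles and no algebraic topology. Some preparatory steps are
classical or shared with [Arc]. They are credited where they occur, and proved in full.

\medskip
Section 1 relates conjugate points to minimization. The periodic tori are built in section 2,
which proves theorem 1. The comparison is made in section 3 and the a priori bounds are obtained
in section 4. Theorem 2 is deduced in section 5.

\sect{1. Conjugate points and minimizing sequences}

We identify $T^*\T^d$ with $\T^d \times \R^d$, where $\T^d = \R^d/\Z^d$. A generating function is
a $C^2$ map $S : \R^d \times \R^d \to \R$ such that, for some $A > 0$ and all $x,y,\xi \in \R^d$,
$r \in \Z^d$,
$$(i)\ \ S(x+r,y+r) = S(x,y), \qquad
(ii)\ \ \sum_{i,j} \frac{\partial^2 S}{\partial x_i \partial y_j}(x,y)\,\xi_i\xi_j
\leq -A\|\xi\|^2 .$$
By $(ii)$, the maps $y \mapsto -\partial_1 S(x,y)$ and $x \mapsto -\partial_2 S(x,y)$ are strongly
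monotone, hence diffeomorphisms of $\R^d$. The formula
$$\Fb\big(x,-\partial_1 S(x,y)\big) = \big(y,\partial_2 S(x,y)\big)$$
therefore defines a $C^1$ diffeomorphism, which commutes with integer translations of the first
variable. The twist map $F$ is its quotient. It is symplectic, so it preserves volume (see [Go],
chapter 4). We say that $F$ has no conjugate points if, for every $n \neq 0$, $DF^n$ never sends a
nonzero vertical vector to a vertical vector.

An {\it invariant Lagrangian graph} will always mean the graph $\Gamma_P$ of a Lipschitz map
$P : \T^d \to \R^d$ such that $F(\Gamma_P) = \Gamma_P$ and such that $P$, seen as a periodic map
on $\R^d$, is a gradient. A family of graphs $(\Gamma_{P_q})_{q \in \R^d}$ is a continuous
foliation if $(x,q) \mapsto (x,P_q(x))$ is a homeomorphism of $\T^d \times \R^d$.

\medskip
The projections $(x_k)_{k \in \Z}$ of the orbits $(x_k,p_k)$ of $\Fb$ are called extremal
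sequences. They are the solutions of
$$\partial_2 S(x_{k-1},x_k) + \partial_1 S(x_k,x_{k+1}) = 0 .$$
So the extremal sequences with $x_0 = x$ and $x_N = y$ correspond bijectively to the critical
points of the action
$$S(x_0,\dots,x_N) = \sum_{k=0}^{N-1} S(x_k,x_{k+1}),$$
regarded as a function $W = W_{x,y,N}$ of $(x_1,\dots,x_{N-1})$. A sequence is minimizing if each
of its finite segments has least action among those with the same length and endpoints.

A point $\om \in T^*\T^d$ has an extremal sequence $(x_k)$, defined up to an integer translation,
and we put $\ell(\om) = \|x_1 - x_0\|$. The strip $B_L = \{(x,y) : \|y-x\| \leq L\}$ is compact
modulo $\Z^d$. Hence the sets $\{\ell \leq L\}$ are compact, and a continuous function with the
periodicity $(i)$ is bounded and uniformly continuous on each strip.

\stat{Lemma 1.1}{There is a constant $C$ such that, for all $x$, $y$ and $m = (x+y)/2$,
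\begin{align}
S(x,y) &\geq \tfrac{A}{2}\|y-x\|^2 - C\|y-x\| - C, \label{coer}\\
S(x,m,y) - S(x,y) &\leq C - \tfrac{A}{4}\|y-x\|^2. \label{mid}
\end{align}}

\pf Let $C$ bound $|S|$ and $\|\partial_2 S\|$ on the diagonal, and let $v = y-x$. The mixed
derivative of $(s,t) \mapsto S(x+sv,x+tv)$ is at most $-A\|v\|^2$. Integrating it over the
triangle $0 \leq s \leq t \leq 1$, and over the square $[0,\frac12] \times [\frac12,1]$, we get
$$\int_0^1 \partial_2 S(x+tv,x+tv)\cdot v\,dt - S(x,y) + S(x,x) \leq -\tfrac{A}{2}\|v\|^2$$
and $S(x,m) + S(m,y) - S(x,y) - S(m,m) \leq -\frac{A}{4}\|v\|^2$. \fin

By (\ref{coer}), $W_{x,y,N}$ is coercive. We write $\cA_N(x,y)$ for its minimum, with
$\cA_1 = S$. The next statement is well known. The signature argument in its proof is that of
M. Bialy and R. MacKay [Bi-McK].

\stat{Proposition 1.2}{$F$ has no conjugate points if and only if every extremal sequence is
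minimizing. In that case, for each $N \geq 1$, the map $(x_0,p_0) \mapsto (x_0,x_N)$ is a $C^1$
diffeomorphism of $\R^{2d}$, and $\cA_N$ is $C^1$ with
$$\partial_1 \cA_N(x_0,x_N) = -p_0, \qquad \partial_2 \cA_N(x_0,x_N) = p_N .$$}

\pf Along an extremal sequence, the orbits of $D\Fb$ project bijectively onto the solutions of the
linearized equation
$$b_{k-1}^T\,\xi_{k-1} + a_k\,\xi_k + b_k\,\xi_{k+1} = 0,$$
where $a_k = \partial_{22}S(x_{k-1},x_k) + \partial_{11}S(x_k,x_{k+1})$ and
$b_k = \partial_{12}S(x_k,x_{k+1})$. The $b_k$ are invertible, so a solution with two consecutive
zeros is trivial. For $N \geq 2$, let $H_N$ be the Hessian of $W$ at $(x_1,\dots,x_{N-1})$. Its
kernel is given by the solutions with $\xi_0 = \xi_N = 0$. Thus $F$ has no conjugate points if and
only if all the $H_N$ are invertible.

Suppose that every extremal sequence is minimizing, and let $\xi \in \ker H_N$. The quadratic form
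$H_{N+1}$ is nonnegative and vanishes at $(\xi,0)$, so $(\xi,0) \in \ker H_{N+1}$. This gives a
solution with $\xi_N = \xi_{N+1} = 0$, whence $\xi = 0$.

Suppose now that $F$ has no conjugate points. The invertible matrix $H_N$ depends continuously on
$(x_0,p_0) \in \R^{2d}$, so its signature is constant. It is nonnegative at a minimum of $W$,
hence positive definite for all $(x_0,p_0)$. Every critical point of $W$ is therefore a sink of
the vector field $-\nabla W$. As $W$ is coercive, every forward trajectory accumulates on a
critical point, and so converges to it. The basins of the sinks form a partition of
$(\R^d)^{N-1}$ into open sets. By connectedness, $W$ has a single critical point, its minimum.

So extremal sequences are minimizing and $(x_0,p_0) \mapsto (x_0,x_N)$ is bijective. This map is a
local diffeomorphism since there are no conjugate points. The minimizer is thus a $C^1$ function
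of its endpoints, and differentiating its action gives the last two formulas. \fin

\sect{2. The periodic tori}

Theorem 1 is contained in the following proposition. Looking at a maximum of
$x \mapsto \cA_N(x,x+r)$ is an idea of H. Busemann ([Bu], section 32), also used in [AABZ] and
[Arc]. We observe that the resulting inequality, applied along a slowly travelled loop, gives the
Lagrangian property as well.

\stat{Proposition 2.1}{Suppose that $F$ has no conjugate points, and let $N \geq 1$, $r \in \Z^d$.
Then $\cA_N(x,x+r)$ is independent of $x$. The solutions of $\Fb^N(x,p) = (x+r,p)$ form the graph
of a periodic $C^1$ map $P_{N,r}$, which defines an invariant Lagrangian graph.}

\pf Put $h(x,y) = \cA_N(x,y+r)$ and $f(x) = h(x,x)$. The function $f$ is $C^1$ and periodic, and
$\nabla f(x) = p_N - p_0$, where $(x_k,p_k)$ is the orbit with $x_0 = x$ and $x_N = x+r$. If $x$
is a critical point of $f$, this orbit satisfies $x_{k+N} = x_k + r$ for all $k$. It then goes
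from $x$ to $x+nr$ in $nN$ steps with action $nf(x)$. Since it is minimizing, comparison with a
sequence that visits $z_k + kr$ at time $kN$ gives
\begin{equation}\label{loop}
n f(x) \leq \sum_{k=0}^{n-1} h(z_k,z_{k+1}) \qquad \text{whenever } z_0 = z_n = x .
\end{equation}

First let $x$ be a maximum point of $f$, and take $z_1 = \dots = z_{n-1} = z$. Dividing by $n$ and
letting $n \to \infty$, we find $f(x) \leq f(z)$. So $f$ is constant, and every $x$ is critical.
The only orbit from $x$ to $x+r$ in $N$ steps therefore has $p_0 = p_N = \partial_2 h(x,x)$. This
is the required $P_{N,r}(x)$. It is periodic in $x$, and $C^1$ by proposition 1.2. Its graph is
invariant because $\Fb$ commutes with $\Fb^N$ and with the translation by $r$.

Next let $\gamma : [0,1] \to \R^d$ be a piecewise $C^1$ loop, and take $z_k = \gamma(k/n)$. As $f$
is constant, (\ref{loop}) reads
$$0 \leq \sum_{k=0}^{n-1} \big(h(z_k,z_{k+1}) - h(z_k,z_k)\big),$$
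and the sum tends to $\int_\gamma P_{N,r}\cdot dx$ because $h$ is $C^1$. Reversing $\gamma$, we
see that this integral is zero. Hence $P_{N,r}$ is a gradient on $\R^d$. \fin

\sect{3. The defect of an invariant Lagrangian graph}

Let $\Gamma_P$ be an invariant Lagrangian graph and write $P = \nabla U$ on $\R^d$. Then
$U(x+r) = U(x) + c\cdot r$ for $r \in \Z^d$, where $c$ is the mean value of $P$. By invariance,
there is a locally Lipschitz bijection $g$ of $\R^d$ such that $\Fb(x,P(x)) = (g(x),P(g(x)))$. A
sequence {\it lies on} $\Gamma_P$ if $x_{k+1} = g(x_k)$ for all $k$. We define the {\it defect} of
$\Gamma_P$ by
$$\Delta(x,y) = \Delta_P(x,y) = S(x,y) + U(x) - U(y) + \kappa,$$
where the constant $\kappa$ is chosen so that $\Delta(0,g(0)) = 0$. Note that $U(y) - U(x)$ is the
integral of $P$ along $[x,y]$, and that $g(0)$ depends continuously on $P(0)$. So if $P_n$ and $P$
define invariant Lagrangian graphs and $P_n \to P$ uniformly, then $\Delta_{P_n} \to \Delta_P$
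uniformly on each strip.

The following lemma is due to R. MacKay, J. Meiss and J. Stark [McK-Me-St].

\stat{Lemma 3.1}{$\Delta(x,y) \geq 0$, with equality exactly when $y = g(x)$.}

\pf The derivative $\partial_1\Delta(x,y) = \partial_1 S(x,y) + P(x)$ vanishes exactly when
$y = g(x)$, and at these points $\partial_2\Delta(x,y) = \partial_2 S(x,y) - P(y)$ vanishes too.
As $g$ is locally Lipschitz, $x \mapsto \Delta(x,g(x))$ has zero derivative everywhere, so it is
identically $0$. Now $\Delta$ has the periodicity $(i)$, and it tends to $+\infty$ with $\|y-x\|$,
by (\ref{coer}) and because $U$ is Lipschitz. It therefore has a minimum, which can only be
attained at points $(x,g(x))$. \fin

The total defect of a finite sequence is
\begin{equation}\label{tel}
\Delta(y_0,\dots,y_N) = \sum_{k=0}^{N-1}\Delta(y_k,y_{k+1})
= S(y_0,\dots,y_N) + U(y_0) - U(y_N) + N\kappa .
\end{equation}
For a given length and given endpoints, minimizing the action is thus the same as minimizing the
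total defect. This yields the comparison announced in the introduction.

\stat{Corollary 3.2}{A sequence $(x_k)$ that lies on $\Gamma_P$ is minimizing. If $(y_k)$ is any
minimizing sequence with $y_0 = x_0$, then for every $N \geq 1$,
$$\Delta(y_0,y_1) \leq \Delta(y_0,\dots,y_N) \leq \Delta(x_{N-1},y_N).$$}

\pf The segments of $(x_k)$ have total defect $0$, the least possible value. For the last
inequality, compare $(y_0,\dots,y_N)$ with $(x_0,\dots,x_{N-1},y_N)$. \fin

\sect{4. Some a priori bounds}

Throughout this section, $F$ has no conjugate points. Deleting a point from a sequence where it
moves slowly costs a bounded amount of action, while by (\ref{mid}), inserting a point in the
middle of a long step saves a large amount. So a minimizing sequence cannot be slow at one time
and very fast at another. To make this precise, define a continuous function on $T^*\T^d$ by
$$E(\om) = \frac{4}{A}\big(C + S(x_0,x_2) - S(x_0,x_1,x_2)\big),$$
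where $(x_k)$ is the extremal sequence of $\om$. The cost of a deletion appears in [Arc], lemma
6.1, where it bounds Mather's $\alpha$ function. Related bounds on the jumps of minimizers are
known for Frenkel-Kontorova chains, see [Ga-Pe-Th].

\stat{Lemma 4.1}{We have $\ell(\om')^2 \leq E(\om)$ in each of the following cases:

(a) $\om' = F^k(\om)$ with $k \geq 2$;

(b) $\om$ and $\om'$ belong to the same invariant Lagrangian graph.}

\pf Let $(x_k)$ be the extremal sequence of $\om$. Let $x$, $y$ be the terms of indices $0$, $1$
in that of $\om'$, and let $m = (x+y)/2$. By (\ref{mid}), it is enough to prove that
$$Q = \big(S(x_0,x_2) - S(x_0,x_1,x_2)\big) + \big(S(x,m,y) - S(x,y)\big)$$
is nonnegative. In case (a), we may take $(x,y) = (x_k,x_{k+1})$, and then
$$Q = S(x_0,x_2,\dots,x_k,m,x_{k+1}) - S(x_0,x_1,\dots,x_{k+1}) \geq 0$$
because $(x_k)$ is minimizing. In case (b), (\ref{tel}) shows that $Q$ is unchanged when $S$ is
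replaced by $\Delta$. So $Q = \Delta(x_0,x_2) + \Delta(x,m,y) \geq 0$. \fin

Let $\cP$ be the closure of the set of all the $P_{N,r}$ in $C^0(\T^d,\R^d)$, for the uniform
norm. Let $\cP_L$ be the closed subset of those $P \in \cP$ whose graph meets the compact set
$\{\ell \leq L\}$.

\stat{Proposition 4.2}{Each $\cP_L$ is compact, and each $P \in \cP$ defines an invariant
Lagrangian graph.}

\pf First let $P = P_{N,r}$ belong to $\cP_{L+1}$. By lemma 4.1 (b), all the pairs $(x,g(x))$ lie
in a strip that depends only on $L$. Here $\Delta$ is $C^2$, and it is minimal at these pairs. The
first and second order conditions give $P(x) = -\partial_1 S(x,g(x))$ and the classical
inequalities between symmetric matrices (compare [Her])
$$-\partial_{11}S(x,g(x)) \leq DP(x) \leq \partial_{22}S(g^{-1}(x),x).$$
So $P$ and its Lipschitz constant are bounded in terms of $L$ alone. Every element of $\cP_L$ is a
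uniform limit of such maps and obeys the same bounds. By Ascoli's theorem, $\cP_L$ is compact.
Finally, invariance under $F$ and $F^{-1}$ passes to uniform limits, and so does the vanishing of
integrals along the loops of $\R^d$. \fin

\sect{5. From periodic tori to the foliation}

We now prove theorem 2. If $T^*\T^d$ is a union of invariant Lagrangian graphs, every extremal
sequence is minimizing by corollary 3.2, and $F$ has no conjugate points by proposition 1.2.

From now on $F$ has no conjugate points. We show that the graphs $\Gamma_P$, $P \in \cP$, are
disjoint and cover $T^*\T^d$.

\stat{Proposition 5.1}{A point $\om$ belongs to at most one invariant Lagrangian graph.}

\pf Let $(x_k)$ be the extremal sequence of $\om$. Since $\T^d$ is compact, we can choose for each
$n \geq 1$ integers $i < j$ and a vector $r \in \Z^d$ with $\|x_j - x_i - r\| \leq 1/n$. Put
$N = j-i$ and $P_n = P_{N,r}$. These choices involve only the orbit of $\om$. It is therefore
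enough to show that $P_n \to P$ pointwise whenever $\Gamma_P$ is an invariant Lagrangian graph
through $\om$.

Let $\Delta = \Delta_P$. For $z \in \R^d$, let $(z_k)$ be the extremal sequence with $z_0 = z$ and
$z_N = z+r$. By (\ref{tel}),
$$\Delta(z_0,\dots,z_N) = \cA_N(z,z+r) - c\cdot r + N\kappa,$$
which does not depend on $z$, by proposition 2.1. We may thus estimate it at $z = x_i$, by applying
corollary 3.2 to the sequence $(x_{i+k})_k$, which lies on $\Gamma_P$. For every $z$, we obtain
$$0 \leq \Delta(z,z_1) \leq \Delta(z_0,\dots,z_N) \leq \Delta(x_{j-1},x_i+r).$$
The pairs $(x_{j-1},x_j)$ are zeros of $\Delta$, and they stay in a fixed strip since $\Gamma_P$
is compact. By uniform continuity, the right-hand side tends to $0$ as $n \to \infty$. The
function $\Delta(z,\cdot)$ is continuous and coercive, and its only zero is $g(z)$. Hence
$z_1 \to g(z)$, and $P_n(z) = -\partial_1 S(z,z_1)$ tends to $-\partial_1 S(z,g(z)) = P(z)$. \fin

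In the next proof the roles are exchanged: we use the defect of the periodic torus, and evaluate
it along the orbit that almost closes up.

\stat{Proposition 5.2}{Every point $\om$ belongs to $\Gamma_P$ for some $P \in \cP$.}

\pf We begin with Poincar\'e's recurrence argument. Let $V_n$ be the closed ball with centre $\om$
and radius $1/n$. The functions $\ell$, $\ell \circ F$ and $E$ are bounded on $V_1$. By lemma
4.1 (a), there is an $L$ such that all the $F^k(V_1)$, $k \geq 0$, are contained in the compact
set $\{\ell \leq L\}$. For fixed $n$, the sets $F^k(V_n)$, $k \geq 0$, have the same positive
volume, so two of them meet. This gives $\om_n \in V_n$ and $N \geq 1$ with $F^N(\om_n) \in V_n$.

Let $(y_k)$ be the extremal sequence of $\om_n$, and choose $r \in \Z^d$ with
$\|y_N - y_0 - r\| \leq 2/n$. Put $P_n = P_{N,r}$, and let $(x_k)$ be the sequence lying on
$\Gamma_{P_n}$ with $x_0 = y_0$. Then $x_N = y_0 + r$, so $\|y_N - x_N\| \leq 2/n$. (Both
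sequences depend on $n$, as do $N$ and $r$.) Since $(x_k)$ is minimizing,
$$S(x_0,\dots,x_N) \leq S(y_0,\dots,y_{N-1},x_N) \leq N \max_{B_{L+2}} S .$$
One of the terms $S(x_k,x_{k+1})$ is therefore at most $\max_{B_{L+2}} S$. By (\ref{coer}), all
the $P_n$ belong to a single $\cP_{L'}$. After extracting a subsequence, they converge uniformly
to some $P \in \cP$.

Corollary 3.2 and the equality $\Delta_{P_n}(x_{N-1},x_N) = 0$ give
$$0 \leq \Delta_{P_n}(y_0,y_1) \leq \Delta_{P_n}(x_{N-1},y_N) - \Delta_{P_n}(x_{N-1},x_N).$$
The $P_n$ are uniformly bounded, so the three pairs in this formula stay in a fixed strip. On that
strip, $\Delta_{P_n}$ converges uniformly to the uniformly continuous function $\Delta_P$. Hence
the right-hand side tends to $0$, and so does $\Delta_P(y_0,y_1)$. As $\om_n \to \om$, the pair
$(y_0,y_1)$ converges modulo $\Z^d$ to the corresponding pair $(y,y')$ for $\om$. Thus
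$\Delta_P(y,y') = 0$, and $\om \in \Gamma_P$ by lemma 3.1. \fin

By these two propositions, the continuous map
$$\Phi : (x,P) \in \T^d \times \cP \longmapsto (x,P(x)) \in T^*\T^d$$
is a bijection. It is proper, since the preimage of $\{\ell \leq L\}$ is a closed subset of the
compact set $\T^d \times \cP_L$. So $\Phi$ is a homeomorphism. In particular $P \mapsto P(0)$ is a
homeomorphism from $\cP$ onto $\R^d$. If $q \mapsto P_q$ denotes its inverse, then
$(x,q) \mapsto (x,P_q(x))$ is a homeomorphism of $\T^d \times \R^d$. The invariant Lagrangian
graphs $\Gamma_{P_q}$ thus form a continuous foliation, and theorem 2 is proved.

\medskip
{\bf Remark 5.3} : Theorem 2 does not require the leaves to be labelled by their cohomology
classes, as they are in [Arc], but this labelling is easily recovered. Let $c(P)$ be the mean value
of $P \in \cP$. If $c(P) = c(P')$, then $P - P'$ is the gradient of a periodic function, so it
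vanishes somewhere, and $P = P'$ by proposition 5.1. For the same reason $P$ takes the value $c(P)$
somewhere, so $c$ is proper by proposition 4.2. By invariance of domain, which is used only in this
remark, the continuous proper injection $q \mapsto c(P_q)$ is a homeomorphism of $\R^d$.

\bigskip
\bigskip

[AABZ] ARCOSTANZO M., ARNAUD M.-C., BOLLE P., ZAVIDOVIQUE M., {\it Tonelli Hamiltonians without
conjugate points and $C^0$ integrability}, Math. Z., 280(2015), 165-194.

\bigskip
[Arc] ARCOSTANZO M., {\it The $C^0$ integrability of symplectic twist maps without conjugate
points}, Ergodic Theory Dynam. Systems; arXiv:1606.03132 (2016), whose numbering we follow.

\bigskip
[Bi-McK] BIALY M.L., MacKAY R.S., {\it Symplectic twist maps without conjugate points}, Israel J.
Math., 141(2004), 235-247.

\bigskip
[Bu] BUSEMANN H., {\it The geometry of geodesics}, Academic Press, 1955.

\bigskip
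[Ch-Su] CHENG J., SUN Y., {\it A necessary and sufficient condition for a twist map being
integrable}, Science in China (Series A), 39(1996), 709-717.

\bigskip
[Fl-LC] FLORIO A., LE CALVEZ P., {\it Torsion of instability zones for conservative twist maps on
the annulus}, Nonlinearity, 34(2021), 411-423.

\bigskip
[Ga-Pe-Th] GARIBALDI E., PETITE S., THIEULLEN P., {\it Calibrated configurations for
Frenkel-Kontorova type models in almost-periodic environments}, arXiv:1312.1967.

\bigskip
[Ga-Th] GARIBALDI E., THIEULLEN P., {\it Minimizing orbits in the discrete Aubry-Mather model},
Nonlinearity, 24(2011), 563-611.

\bigskip
[Go] GOL\'E C., {\it Symplectic twist maps}, World Scientific, 2001.

\bigskip
[Heb] HEBER J., {\it On the geodesic flow of tori without conjugate points}, Math. Z., 216(1994),
209-216.

\bigskip
[Her] HERMAN M., {\it In\'egalit\'es a priori pour des tores lagrangiens invariants par des
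diff\'eomorphismes symplectiques}, Publ. Math. IH\'ES, 70(1989), 47-101.

\bigskip
[McK-Me-St] MacKAY R.S., MEISS J.D., STARK J., {\it Converse KAM theory for symplectic twist
maps}, Nonlinearity, 2(1989), 555-570.

\end{document}
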